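\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Sharp Range of the Four Function Theorem\\ for Weighted Power Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of weighted power means for which the four-function inequality holds on the positive orthant. For finite orders $\alpha,\beta$, the weights must be $\lambda$ and $1-\lambda$, and the sharp range is $0\le\alpha+\beta\le\sigma_\lambda(|\alpha-\beta|)$. For equal weights $\sigma_\lambda\equiv2$, which is a theorem of Madiman, Melbourne and Roberto. For every other weight, $\sigma_\lambda$ decreases strictly from $2$ to a positive limit, which we identify as the best constant in a comparison of relative entropy with relative varentropy for Bernoulli laws. The inequality holds for every $\lambda$ exactly when $\alpha+\beta=0$, or $\alpha+\beta>0$ and $\max(\alpha,\beta)\le1$. The same ranges are sharp for the entropic analog under the quadratic optimal transport coupling.
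\end{abstract}

\section{Introduction}

We classify the pairs of weighted power means that can replace the minimum and maximum in the Ahlswede--Daykin four-function theorem. This answers a question of Madiman, Melbourne and Roberto \cite[Section~7.1]{MMR}, who settled the case of equal weights.

For $x,y>0$, a weight $\lambda\in(0,1)$ and an order $\alpha\neq0$, let
\[
M_\alpha^\lambda(x,y)=\bigl(\lambda x^\alpha+(1-\lambda)y^\alpha\bigr)^{1/\alpha},
\qquad M_0^\lambda(x,y)=x^\lambda y^{1-\lambda}.
\]
The orders $-\infty$ and $+\infty$ stand for the minimum and the maximum, and means of vectors are taken in each coordinate. The problem is to decide when, for nonnegative integrable functions on $(0,\infty)^d$, the hypothesis
\begin{equation}\label{eq:hyp}
f_1(x)f_2(y)\le f_3\bigl(M_\alpha^\lambda(x,y)\bigr)\,f_4\bigl(M_\beta^{\mu}(x,y)\bigr)
\qquad\text{for all }x,y\in(0,\infty)^d
\end{equation}
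forces
\begin{equation}\label{eq:concl}
\int f_1\int f_2\le\int f_3\int f_4 .
\end{equation}
For $(\alpha,\beta)=(-\infty,\infty)$ this is the theorem of Ahlswede and Daykin \cite{AD}, in the continuous form due to Batty and Bollmann \cite{BB}. For $\alpha=\beta=1$ and $\mu=1-\lambda$ it is a variant of the Pr\'ekopa--Leindler inequality found by Cordero-Erausquin and Maurey \cite{CM}. Satomi \cite{Sat} has recently obtained a Borell--Brascamp--Lieb inequality with several output functions, all evaluated at one arithmetic mean.

Nonlinear means were taken up in \cite{MMR}, where the problem with $\mu=1-\lambda$ is reduced to a scalar inequality in three variables. For $\lambda=1/2$ that inequality is solved there, with the answer $0\le\alpha+\beta\le2$. For $\lambda\ne1/2$ it is verified on the square $\alpha,\beta\in[0,1]$. We solve it for every weight.

To state the answer, put $\ell(x)=\log\cosh x$, write $\ell[\cdot,\cdot,\cdot]$ for its second divided difference, and for $\zeta,\theta\ge0$ set
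\begin{equation}\label{eq:rho}
\rho(z,m,\delta)=\frac{\ell[z,m-\delta,m+\delta]}{\ell[m,m-\delta,m+\delta]},
\qquad
\Gamma_\zeta(\theta)=\min_{0\le m\le\zeta}\rho\bigl(\zeta,m,\theta(\zeta-m)\bigr).
\end{equation}
Given $\lambda$, take $\zeta=\frac12\bigl|\log\frac{\lambda}{1-\lambda}\bigr|$. We will show that $\theta\mapsto2\Gamma_\zeta(\theta)/\theta$ is a decreasing homeomorphism of $(0,\infty)$, so that a function $\sigma_\lambda$ on $[0,\infty)$ is defined by
\begin{equation}\label{eq:sigma}
\sigma_\lambda(0)=2,\qquad
\sigma_\lambda\Bigl(\frac{2\Gamma_\zeta(\theta)}{\theta}\Bigr)=2\Gamma_\zeta(\theta)\quad(\theta>0).
\end{equation}

\begin{thm}\label{thm:main}
Let $d\ge1$, $\alpha,\beta\in\mathbb R$ and $\lambda,\mu\in(0,1)$. Then \eqref{eq:hyp} implies \eqref{eq:concl} for all nonnegative integrable $f_1,f_2,f_3,f_4$ on $(0,\infty)^d$ if and only if $\mu=1-\lambda$ and
\begin{equation}\label{eq:range}
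0\le\alpha+\beta\le\sigma_\lambda(|\alpha-\beta|).
\end{equation}
\end{thm}

Infinite orders add only the Ahlswede--Daykin pair (Remark~\ref{rem:infinite}). Since $\Gamma_0\equiv1$, we have $\sigma_{1/2}\equiv2$, which is the main theorem of \cite{MMR}. For other weights the range is never a strip. We do not have an elementary closed form for its boundary, but the next theorem gives its shape. Let
\[
D(p\|\lambda)=p\log\frac p\lambda+(1-p)\log\frac{1-p}{1-\lambda},
\qquad
V(p\|\lambda)=p(1-p)\log^2\frac{p(1-\lambda)}{\lambda(1-p)}
\]
be the relative entropy and relative varentropy of two Bernoulli laws.

\begin{thm}\label{thm:shape}
Let $\lambda\in(0,1)$, $\lambda\neq1/2$.
\begin{enumerate}
\item[(i)] The function $\sigma_\lambda$ is continuous and strictly decreasing on $[0,\infty)$.
\item[(ii)] For all $T\ge0$ we have $\sigma_\lambda(T)\ge2-|2\lambda-1|T$, and $\sigma_\lambda'(0+)=-|2\lambda-1|$.
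\item[(iii)] The limit of $\sigma_\lambda$ at infinity is
\[
\sigma_\lambda(\infty)=4\inf_{p\in(0,1)\setminus\{\lambda\}}\frac{D(p\|\lambda)}{V(p\|\lambda)}
\ \ge\ \frac{4(2\lambda-1)}{\log\lambda-\log(1-\lambda)},
\]
and the ratio of the two sides of this inequality tends to $1$ as $\lambda\to0$ or $1$.
\item[(iv)] For fixed $T$, the value $\sigma_\lambda(T)$ is a nonincreasing function of $|\lambda-\frac12|$, and it tends to $\max(2-T,0)$ as $\lambda\to0$ or $1$.
\end{enumerate}
\end{thm}

Thus the widest strip of valid orders is $0\le\alpha+\beta\le\sigma_\lambda(\infty)$. For $\lambda=1/3$, for example, the inequality holds whenever $0\le\alpha+\beta\le 1.92$, but it fails at every point of the line $\alpha+\beta=2$ other than $(1,1)$. By (iii), all the pairs $(q,1-q)$ are valid for $1/40\le\lambda\le39/40$. The theorems also give the following explicit statements.

\begin{cor}\label{cor:all}
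Let $\alpha,\beta\in\mathbb R$ and $\mu=1-\lambda$. Then \eqref{eq:hyp} implies \eqref{eq:concl} whenever
\[
\alpha+\beta\ge0,\qquad\lambda\alpha+(1-\lambda)\beta\le1,\qquad(1-\lambda)\alpha+\lambda\beta\le1.
\]
The implication holds for every $\lambda\in(0,1)$ if and only if either $\alpha+\beta=0$, or $\alpha+\beta>0$ and $\max(\alpha,\beta)\le1$.
\end{cor}

The proofs start from the scalar criterion of \cite{MMR}, which we factor in terms of $\rho$. The main step is to show that for $0\le m<z$ the ratio $\rho(z,m,\delta)$ increases with $\delta$, while $\rho(z,m,\delta)/\delta$ decreases. To do so we continue $\partial_\delta\log\rho$ to complex $z$ and prove that it maps a quadrant into the closed upper half-plane. Deducing real inequalities from such a mapping property is a classical device in the theory of Pick functions; see \cite{Berg} for an application to the entropy function.

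The rest of the paper is arranged as follows. Section~\ref{sec:def} fixes notation. Section~\ref{sec:crit} recalls the scalar criterion and gives its factorization. Section~\ref{sec:mono} establishes the monotonicity properties of $\rho$. In Section~\ref{sec:range} we prove the results above and deduce their entropic analog.

\section{Definitions}\label{sec:def}

Integrals without a specified measure are Lebesgue integrals. For a random vector $X$ with density $f$, we write $H(X)=-\int f\log f$ for its Shannon entropy.

\begin{defn}
The divided differences of a smooth function $g\colon\mathbb R\to\mathbb R$ are
\[
g[z,a]=\frac{g(a)-g(z)}{a-z},\qquad g[z,a,b]=\frac{g[z,b]-g[z,a]}{b-a},
\]
extended by continuity to coinciding nodes.
\end{defn}

We use some standard facts, for which see \cite{dB}. Divided differences are symmetric in their nodes, and are real analytic if $g$ is. For $a\ne b$,
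\begin{equation}\label{eq:dd}
g[z,a,b]=\frac1{b-a}\int_0^1\bigl(g'((1-s)z+sb)-g'((1-s)z+sa)\bigr)\,ds.
\end{equation}
If the nodes are not all equal, then
\begin{equation}\label{eq:peano}
2g[z,a,b]=\int g''(x)\Delta(x)\,dx,
\end{equation}
where $\Delta$ is the triangular probability density on the convex hull of the nodes with its mode at the middle node. Since $\ell''=\cosh^{-2}>0$, the function $\rho$ in \eqref{eq:rho} is positive and real analytic on $\mathbb R^3$. It is even in $\delta$, and $\rho(z,z,\delta)=1$.

\begin{defn}
For two means $\Phi=M_\alpha^\lambda$ and $\Psi=M_\beta^\mu$ of finite order, define on $(0,\infty)^2$
\begin{equation}\label{eq:J}
J=\inf_{k>0}\frac{(\partial_1\Phi+k\,\partial_2\Phi)(\partial_1\Psi+k\,\partial_2\Psi)}{k}
=\Bigl(\sqrt{\partial_1\Phi\,\partial_2\Psi}+\sqrt{\partial_2\Phi\,\partial_1\Psi}\Bigr)^2 .
\end{equation}
\end{defn}

The second equality is the arithmetic-geometric mean inequality. The function $J$ is homogeneous of degree zero.

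\section{The scalar criterion and its factorization}\label{sec:crit}

When $\mu=1-\lambda$, the last assertion of the following lemma is contained in \cite[Theorem~7.6]{MMR}. Criteria of this kind with one output function go back to Borell \cite{Bor}; see also \cite{Mar}. Since we also need $\mu\ne1-\lambda$, we include a proof. It follows the familiar quantile proof of the Pr\'ekopa--Leindler inequality (see \cite{Gar}).

\begin{lem}[Scalar criterion]\label{lem:crit}
Let $\alpha,\beta\in\mathbb R$, $\lambda,\mu\in(0,1)$ and $\kappa=\inf J$. If nonnegative integrable functions satisfy \eqref{eq:hyp}, then
\[
\kappa^d\int f_1\int f_2\le\int f_3\int f_4,
\]
and $\kappa^d$ cannot be replaced by a larger constant. In particular, \eqref{eq:hyp} always implies \eqref{eq:concl} if and only if $J\ge1$ everywhere.
\end{lem}

\begin{proof}
For the inequality we may suppose $\kappa>0$. By decreasing $f_1,f_2$ and increasing $f_3,f_4$ on null sets, we may take all four functions Borel, provided that $f_3,f_4$ may take the value $+\infty$. We use the convention $0\cdot\infty=0$, and for the sake of the induction we do not require $f_3,f_4$ to be integrable. By monotone convergence we may take $f_1,f_2$ bounded and compactly supported.

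Let $d=1$, and assume $I_i=\int f_i>0$ for $i=1,2$, since otherwise there is nothing to prove. The quantile function $X_i\colon(0,1)\to(0,\infty)$ of the density $f_i/I_i$ is increasing and satisfies $f_i(X_i)X_i'=I_i$ almost everywhere. The functions $X_3=\Phi(X_1,X_2)$ and $X_4=\Psi(X_1,X_2)$ are increasing, so that
\[
\int f_j\ge\int_0^1f_j(X_j)X_j',\qquad j=3,4.
\]
The chain rule and \eqref{eq:J}, with $k=X_2'/X_1'$, give $X_3'X_4'\ge\kappa X_1'X_2'$ almost everywhere. With \eqref{eq:hyp} this yields
\[
f_3(X_3)X_3'\cdot f_4(X_4)X_4'\ge\kappa I_1I_2\qquad\text{almost everywhere}.
\]
Hence $\int f_3$ and $\int f_4$ are positive, and their product is at least $\kappa I_1I_2$ by the Cauchy--Schwarz inequality.

For $d>1$, let $g_i(t)=\int f_i(x',t)\,dx'$. The result in dimension $d-1$, applied to sections, gives $\kappa^{d-1}g_1(s)g_2(t)\le g_3(\Phi(s,t))g_4(\Psi(s,t))$ for all $s,t>0$. The one-dimensional result then completes the induction.

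For sharpness, fix $x,y,k>0$. Let $f_1,f_2$ be the indicators of $[x,x+\varepsilon]^d$ and $[y,y+k\varepsilon]^d$, and let $f_3,f_4$ be the indicators of
\[
[\Phi(x,y),\Phi(x+\varepsilon,y+k\varepsilon)]^d\quad\text{and}\quad[\Psi(x,y),\Psi(x+\varepsilon,y+k\varepsilon)]^d.
\]
Then \eqref{eq:hyp} holds. As $\varepsilon\downarrow0$, the ratio $\int f_3\int f_4/(\int f_1\int f_2)$ tends to the $d$-th power of the quotient in \eqref{eq:J}. Now take the infimum over $x,y,k$.
\end{proof}

\begin{lem}[Factorization]\label{lem:factor}
Let $\lambda\ge1/2$, $\mu=1-\lambda$ and $\zeta=\frac12\log\frac\lambda{1-\lambda}$. Write $\alpha=c+h$ and $\beta=c-h$. For $u\in\mathbb R$, put $m=\zeta+hu$ and $\delta=cu$. Then
\begin{equation}\label{eq:factor}
\log J(e^u,e^{-u})=2cu^2\,\ell[m,m-\delta,m+\delta]\,\bigl(\rho(\zeta,m,\delta)-c\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $a=m-\delta=\zeta-\beta u$ and $b=m+\delta=\zeta+\alpha u$. Since $\lambda=e^\zeta/(2\cosh\zeta)$, at the point $(x,y)=(e^u,e^{-u})$ we have $\Phi^\alpha=\cosh b/\cosh\zeta$ and $\Psi^\beta=\cosh a/\cosh\zeta$. Therefore
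\[
\log\Phi=u\,\ell[\zeta,b],\qquad\log\Psi=-u\,\ell[\zeta,a],
\]
and these two formulas remain valid when an order is zero. Differentiation of the means gives
\[
\frac{(x\,\partial_1\Phi,\ y\,\partial_2\Phi)}{\Phi}=\frac{(e^{b},e^{-b})}{2\cosh b},
\qquad
\frac{(x\,\partial_1\Psi,\ y\,\partial_2\Psi)}{\Psi}=\frac{(e^{-a},e^{a})}{2\cosh a}.
\]
As $xy=1$, it follows that $J=\Phi\Psi\cosh^2m/(\cosh a\cosh b)$. Hence
\begin{align*}
\log J&=u\bigl(\ell[\zeta,b]-\ell[\zeta,a]\bigr)-\bigl(\ell(a)+\ell(b)-2\ell(m)\bigr)\\
&=2u\delta\,\ell[\zeta,a,b]-2\delta^2\,\ell[m,a,b],
\end{align*}
which is \eqref{eq:factor}.
\end{proof}

\section{Monotonicity of divided differences of $\log\cosh$}\label{sec:mono}

Throughout this section $a=m-\delta$, $b=m+\delta$ and $x_s=(1-s)z+sm$. From \eqref{eq:dd} and the identity
\[
\tanh(x+r)-\tanh(x-r)=\frac{\sinh2r}{\cosh^2x+\sinh^2r}
\]
we obtain
\begin{equation}\label{eq:int}
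\ell[z,a,b]=\int_0^1\frac{\sinh(2\delta s)}{2\delta}\,\frac{ds}{\cosh^2x_s+\sinh^2(\delta s)},
\end{equation}
where the first factor is read as $s$ if $\delta=0$. We begin with the properties of $\rho$ that follow from real-variable arguments.

\begin{lem}\label{lem:elem}
Let $z,\delta\ge0$ and $m\in\mathbb R$.
\begin{enumerate}
\item[(a)] We have $\rho(z,m,\delta)\ge\rho(z,|m|,\delta)$. Moreover $\rho(z,m,\delta)\ge1$ if $|m|\ge z$, and $\rho(z,m,\delta)<1$ if $0\le m<z$.
\item[(b)] If $0\le m\le z$ and $\delta>0$, then $\rho(z,m,\delta)\ge\dfrac{\delta}{\delta+(z-m)\tanh z}$.
\item[(c)] If $m\le z$, then $t\mapsto\rho(z+t,m+t,\delta)$ is nonincreasing.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The integrand in \eqref{eq:int} is a strictly decreasing function of $|x_s|$, and the denominator of $\rho$ is the same integral with $m$ in place of $x_s$. Replacing $m$ by $|m|$ preserves the denominator and does not decrease $|x_s|$. If $|m|\ge z$ then $|x_s|\le|m|$, and if $0\le m<z$ then $x_s>m$ for $s<1$.

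(b) Put $y=z-m$. By the recursion for divided differences,
\[
(\delta+y)\,\ell[z,a,b]=\ell[z,b]-\ell[a,b],\qquad(\delta-y)\,\ell[z,a,b]=\ell[a,b]-\ell[z,a].
\]
Subtract from each identity its instance $z=m$, and average the results with weights $(1+\tanh z)/2$ and $(1-\tanh z)/2$. This gives
\[
(\delta+y\tanh z)\,\ell[z,a,b]-\delta\,\ell[m,a,b]
=\frac{y\,(1-\tanh z)}2\bigl(e^{2z}\ell[z,m,b]-\ell[z,m,a]\bigr).
\]
By \eqref{eq:dd},
\[
\ell[z,m,m\pm\delta]=\frac1\delta\int_0^1\frac{\sinh(\delta s)}{\cosh x_s\,\cosh(\delta s\pm x_s)}\,ds.
\]
Since $|\ell'|\le1$ and $0\le x_s\le z$, we have $\cosh(\delta s+x_s)\le e^{2z}\cosh(\delta s-x_s)$. Thus $e^{2z}\ell[z,m,b]\ge\ell[z,m,a]$, as required.

(c) By continuity we may assume $\delta>0$ and $m<z$, and it suffices to consider the derivative at $t=0$. Let $\Delta_z$ be the triangular density with nodes $z,a,b$, and let $\nu_z$ be the probability measure with density proportional to $\ell''\Delta_z$. Since $\ell'''=-2\ell''\tanh$, formula \eqref{eq:peano} gives
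\[
\frac{d}{dt}\Big|_{t=0}\log\rho(z+t,m+t,\delta)=2\int\tanh\,d\nu_m-2\int\tanh\,d\nu_z.
\]
On $(a,\max(b,z))$, the ratio $\Delta_z/\Delta_m$ is constant up to $m$, is proportional to $(x-a)/(b-x)$ between $m$ and $\min(b,z)$, and is then constant (if $z<b$) or infinite (if $z>b$). It is therefore nondecreasing. Hence $\nu_z$ stochastically dominates $\nu_m$, and the derivative is nonpositive.
\end{proof}

The dependence on $\delta$ requires some preparation. Fix $m>0$, and put $\tau=\tanh m$ and $v=1-\tau^2$. The formula $\ell(m+w)=m+w-\log2+\log(1+e^{-2(m+w)})$ extends
\[
B(w)=\ell(m+w)-\ell(m)-\tau w
\]
holomorphically to $\re w>-m$, and shows that $B(w)-(1-\tau)w$ is bounded on $\re w\ge0$. For $\delta>0$, define
\[
E(\delta)=\frac{B(\delta)+B(-\delta)}2=\frac12\log(1+v\sinh^2\delta),
\qquad
Q(\delta)=\frac{B(-\delta)-B(\delta)}{2\delta}.
\]
Direct differentiation gives
\begin{equation}\label{eq:EQ}
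E'=(1-e^{-2E})\coth\delta,\qquad(\delta Q)'=\tau(1-e^{-2E}).
\end{equation}
In particular $E$, $E'$ and $Q$ are positive. The affine function $E-Qw$ interpolates $B$ at $w=\pm\delta$, so
\begin{equation}\label{eq:R}
\rho(m+w,m,\delta)=\frac{\delta^2}{E}\,\frac{R(w)}{w^2-\delta^2},\qquad R(w)=B(w)-E+Qw.
\end{equation}

We need one estimate on the real axis and one on the imaginary axis. They will combine because the same constant $2\tau/3$ appears in both.

\begin{lem}\label{lem:axes}
For all $\delta,t>0$,
\begin{equation}\label{eq:real}
\frac{Q'(\delta)}{E'(\delta)}\le\frac{Q(\delta)}{E(\delta)}\le\frac{2\tau}3
\end{equation}
and
\begin{equation}\label{eq:imag}
\im B(it)\ge-\frac{2\tau}{3}\,t\,\re B(it)\ge0.
\end{equation}
Moreover, $\im B(w)\ge0$ whenever $\re w\ge0$ and $\im w\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:EQ},
\[
\frac{(\delta E)'}{(\delta Q)'}=\frac1\tau\Bigl(\frac{E}{1-e^{-2E}}+\delta\coth\delta\Bigr).
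\]
This increases with $\delta$ and tends to $3/(2\tau)$ as $\delta\downarrow0$. Both $\delta E$ and $\delta Q$ vanish at $0$, so by the monotone form of l'H\^opital's rule $E/Q$ also increases from $3/(2\tau)$. This proves \eqref{eq:real}.

For $x\ge m$ and real $s$,
\[
\re\tanh(x+is)=\frac{\sinh x\cosh x}{\cosh^2x-\sin^2s}\ge\tanh x\ge\tau.
\]
Thus $\re B'\ge0$ on $\re w\ge0$, and integration along vertical segments from the real axis proves the last assertion. On the imaginary axis the same formula, together with $|\cosh(m+it)|^2=\cosh^2m-\sin^2t$, gives
\[
\im B(it)=\tau\sum_{n\ge1}v^n\int_0^t\sin^{2n}s\,ds,
\qquad
-\re B(it)=-\frac12\log(1-v\sin^2t)=\sum_{n\ge1}v^n\,\frac{\sin^{2n}t}{2n}.
\]
Since $2n+1\le3n$, inequality \eqref{eq:imag} follows term by term from
\[
\int_0^t\sin^{2n}s\,ds\ge\frac{t\sin^{2n}t}{2n+1}.
\]
For $t\le\pi$ this bound holds because $\sin s\ge(s/t)\sin t$ on $[0,t]$, by concavity. The case $t=\pi/2$ shows that each interval of length $\pi$ contributes at least $\pi/(2n+1)$ to the integral, which extends the bound to all $t>0$.
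\end{proof}

We can now prove the main monotonicity property.

\begin{thm}\label{thm:mono}
Let $0\le m<z$. Then $\delta\mapsto\rho(z,m,\delta)$ is strictly increasing on $[0,\infty)$, and $\delta\mapsto\rho(z,m,\delta)/\delta$ is strictly decreasing on $(0,\infty)$.
\end{thm}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:goal}
0\le\partial_\delta\log\rho(z,m,\delta)\le\frac1\delta\qquad(\delta>0).
\end{equation}
Indeed, both functions in the statement are real analytic. Neither is constant, because $\rho<1$ and $\rho\to1$ as $\delta\to\infty$ by Lemma~\ref{lem:elem}(a) and (b). So monotonicity implies strict monotonicity. By continuity we may assume $m>0$ in \eqref{eq:goal}.

\emph{Analytic continuation.} Fix $\delta>0$. By \eqref{eq:R}, $\partial_\delta\log\rho(m+w,m,\delta)$ equals
\[
\Xi(w)=\frac{Q'w-E'}{R(w)}+\frac{2\delta}{w^2-\delta^2}+\frac2\delta-\frac{E'}E,
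\]
where $E,Q,E',Q'$ are evaluated at $\delta$. Consider $\Xi$ on the closed quadrant $\Omega=\{\re w\ge0,\ \im w\ge0\}$. By Lemma~\ref{lem:axes}, $\im R(w)\ge Q\im w$ on $\Omega$, so $R$ has no nonreal zero there. On the real line $R$ is strictly convex, so its only real zeros are the simple zeros $\pm\delta$. Differentiating $B(\delta)-E(\delta)+\delta Q(\delta)=0$ gives $Q'\delta-E'=-R'(\delta)$, where $R'$ is the derivative in $w$. The first two terms of $\Xi$ therefore have residues $-1$ and $1$ at $w=\delta$, and this singularity is removable. Thus $\Xi$ is holomorphic near $\Omega$ and real on $[0,\infty)$, and $\Xi(0)=0$. Since $R(w)-(1-\tau+Q)w$ is bounded on $\Omega$, as $|w|\to\infty$ in $\Omega$ the function $\Xi$ tends to the real number
\[
\Xi(\infty)=\frac{Q'}{1-\tau+Q}+\frac2\delta-\frac{E'}E.
\]

\emph{The minimum principle.} For $t>0$, by \eqref{eq:imag} and then \eqref{eq:real},
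\begin{align*}
|R(it)|^2\,\im\Xi(it)&=Q't\,\re R(it)+E'\,\im R(it)\\
&=t\,(E'Q-Q'E)+Q't\,\re B(it)+E'\,\im B(it)\\
&\ge t\,(E'Q-Q'E)+\Bigl(\frac{2\tau}3E'-Q'\Bigr)\,t\,|\re B(it)|\ \ge\ 0.
\end{align*}
The harmonic function $\im\Xi$ is thus nonnegative on $\partial\Omega$ and tends to zero at infinity. Hence it is nonnegative on $\Omega$. For $y>0$ it follows that $\Xi'(y)=\lim_{t\downarrow0}t^{-1}\im\Xi(y+it)\ge0$. Consequently
\[
0=\Xi(0)\le\Xi(z-m)\le\Xi(\infty).
\]

\emph{The value at infinity.} The function $\Lambda(t)=\ell(m-t)-\ell(m)+t$ is strictly increasing and strictly convex, and $\Lambda(0)=0$. So $r(\delta)=\Lambda[-\delta,0]/\Lambda[0,\delta]$ lies in $(0,1)$ and decreases with $\delta$. Therefore
\[
\frac{\delta(1-\tau+Q)}{E}=\frac{\Lambda(\delta)-\Lambda(-\delta)}{\Lambda(\delta)+\Lambda(-\delta)}=\frac{1+r(\delta)}{1-r(\delta)}
\]
decreases as well. Its logarithmic derivative is $\Xi(\infty)-1/\delta$. Hence $\Xi(\infty)\le1/\delta$, which proves \eqref{eq:goal}.
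\end{proof}

\section{The sharp range and its consequences}\label{sec:range}

\subsection{The four-function inequality}

We first transfer the results of the previous section to $\Gamma_\zeta$.

\begin{lem}\label{lem:Gamma}
Let $\zeta\ge0$. The function $\Gamma_\zeta\colon[0,\infty)\to(0,1]$ is continuous, and
\begin{equation}\label{eq:global}
\Gamma_\zeta(\theta)=\inf_{m\in\mathbb R}\rho\bigl(\zeta,m,\theta|\zeta-m|\bigr).
\end{equation}
The map $\theta\mapsto2\Gamma_\zeta(\theta)/\theta$ is a decreasing homeomorphism of $(0,\infty)$. If $\zeta>0$, then $\Gamma_\zeta$ is strictly increasing and $\Gamma_\zeta<1$.
\end{lem}

\begin{proof}
Continuity and positivity follow from compactness of $[0,\zeta]$, and the choice $m=\zeta$ gives $\Gamma_\zeta\le1$. By Lemma~\ref{lem:elem}(a), points with $|m|\ge\zeta$ contribute values at least $1$ to \eqref{eq:global}. If $-\zeta<m<0$, the same lemma and Theorem~\ref{thm:mono} give
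\[
\rho\bigl(\zeta,m,\theta(\zeta-m)\bigr)\ge\rho\bigl(\zeta,|m|,\theta(\zeta+|m|)\bigr)\ge\rho\bigl(\zeta,|m|,\theta(\zeta-|m|)\bigr)\ge\Gamma_\zeta(\theta).
\]
This proves \eqref{eq:global}. Since $\Gamma_0\equiv1$, it remains to consider $\zeta>0$. Then $\Gamma_\zeta<1$ by Lemma~\ref{lem:elem}(a), so every minimizer in \eqref{eq:rho} has $m<\zeta$. Let $0<\theta<\theta'$. Theorem~\ref{thm:mono}, applied at a minimizer for $\theta'$, gives $\Gamma_\zeta(\theta)<\Gamma_\zeta(\theta')$. Applied at a minimizer for $\theta$, it gives $\Gamma_\zeta(\theta')/\theta'<\Gamma_\zeta(\theta)/\theta$. Finally, $0<\Gamma_\zeta(0)\le\Gamma_\zeta\le1$ shows that $\Gamma_\zeta(\theta)/\theta$ takes every positive value.
\end{proof}

Thus \eqref{eq:sigma} does define $\sigma_\lambda$. For $S,T>0$ we also have
\begin{equation}\label{eq:equiv}
S\le2\Gamma_\zeta(S/T)\iff S\le\sigma_\lambda(T).
\end{equation}
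To see this, let $\theta_T$ solve $2\Gamma_\zeta(\theta)/\theta=T$, so that $\sigma_\lambda(T)=2\Gamma_\zeta(\theta_T)=T\theta_T$. The left side of \eqref{eq:equiv} says that $2\Gamma_\zeta(\theta)/\theta\ge T$ at $\theta=S/T$, which means $S/T\le\theta_T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:crit} we must decide when $J\ge1$ everywhere. By the Cauchy--Schwarz inequality,
\[
J(1,1)=\Bigl(\sqrt{\lambda(1-\mu)}+\sqrt{(1-\lambda)\mu}\Bigr)^2\le1,
\]
with equality only if $\mu=1-\lambda$. So assume $\mu=1-\lambda$. Exchanging $f_1$ with $f_2$ and $x$ with $y$ replaces $\lambda$ by $1-\lambda$, so we may also assume $\lambda\ge1/2$.

Put $S=\alpha+\beta=2c$ and $T=|\alpha-\beta|=2|h|$. By homogeneity, $J\ge1$ everywhere exactly when \eqref{eq:factor} is nonnegative for all $u$. Since $\rho>0$, this fails if $S<0$, and it holds if $S=0$. If $S>0$, it is equivalent, by continuity at $u=0$, to
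\[
S\le2\rho(\zeta,\zeta+hu,cu)\qquad\text{for all }u\in\mathbb R.
\]
For $T=0$ this reads $S\le2$. For $T>0$, the point $m=\zeta+hu$ runs through $\mathbb R$ and $|cu|=(S/T)|\zeta-m|$. By \eqref{eq:global} the condition is then $S\le2\Gamma_\zeta(S/T)$, and \eqref{eq:equiv} finishes the proof.
\end{proof}

\begin{rem}\label{rem:infinite}
The test with cubes in Lemma~\ref{lem:crit} also applies to infinite orders, at points with $x\ne y$, so $J\ge1$ is still necessary there. Suppose that $\alpha=\pm\infty$ and $\beta$ is finite. On the side of the diagonal where $\Phi(x,y)=x$ we have $J=\partial_2\Psi$, which tends to $1-\mu<1$ at the diagonal. The case of finite $\alpha$ and infinite $\beta$ is symmetric, and $J=0$ if $\alpha=\beta=\pm\infty$. Hence the minimum and maximum, in either order, form the only valid pair with an infinite order.
\end{rem}

\subsection{The boundary curve}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
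All the statements are invariant under $\lambda\mapsto1-\lambda$. We take $\lambda>1/2$, so that $\zeta>0$ and $\tanh\zeta=2\lambda-1$.

\emph{Proof of} (i) \emph{and} (ii). As $T$ increases through $(0,\infty)$, $\theta_T$ decreases continuously from $\infty$ to $0$. By Lemma~\ref{lem:Gamma}, $\sigma_\lambda(T)=2\Gamma_\zeta(\theta_T)$ is therefore continuous, strictly decreasing and less than $2$ on $(0,\infty)$. Lemma~\ref{lem:elem}(b) gives
\[
\Gamma_\zeta(\theta)\ge\frac{\theta}{\theta+\tanh\zeta}.
\]
At $\theta=\theta_T=\sigma_\lambda(T)/T$ this becomes $\sigma_\lambda(T)\ge2-T\tanh\zeta$. This is the inequality in (ii), and it gives continuity at $T=0$, which completes (i).

For the derivative, fix $\delta>0$ and use $m=\zeta-\delta/\theta$ in \eqref{eq:rho}, with $\theta$ large. Since $\rho(z,z,\delta)=1$, we have $\partial_m\rho=-\partial_z\rho$ at $(\zeta,\zeta,\delta)$. With $E$ and $Q$ formed at $m=\zeta$, formula \eqref{eq:R} yields
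\[
\liminf_{\theta\to\infty}\theta\bigl(1-\Gamma_\zeta(\theta)\bigr)\ge-\delta\,\partial_z\rho(\zeta,\zeta,\delta)=\frac{\delta Q(\delta)}{E(\delta)}.
\]
By \eqref{eq:EQ} and l'H\^opital's rule, the right side tends to $\tanh\zeta$ as $\delta\to\infty$. Also
\[
\tanh\zeta\ge\frac{2-\sigma_\lambda(T)}{T}=\frac{2}{\sigma_\lambda(T)}\,\theta_T\bigl(1-\Gamma_\zeta(\theta_T)\bigr).
\]
Letting $T\downarrow0$ gives $\sigma_\lambda'(0+)=-\tanh\zeta$.

\emph{Proof of} (iii). We have $\sigma_\lambda(\infty)=2\Gamma_\zeta(0)$. For $p=e^m/(2\cosh m)$ with $m\ne\zeta$,
\[
D(p\|\lambda)=\ell(\zeta)-\ell(m)-(\zeta-m)\tanh m,\qquad V(p\|\lambda)=\frac{(\zeta-m)^2}{\cosh^2m}.
\]
Thus $\rho(\zeta,m,0)=2D/V$, and \eqref{eq:global} gives the formula for $\sigma_\lambda(\infty)$.

The lower bound asserts that $\Gamma_\zeta(0)\ge k$, where $k=(\tanh\zeta)/\zeta$. For $0\le m\le\zeta$, put $y=\zeta-m$, $\tau=\tanh m$ and $\eta=\tanh y$. Then
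\[
\frac{d}{dm}\Bigl(D-\frac k2V\Bigr)=\frac{y}{\cosh^2m}\bigl(k(1+y\tau)-1\bigr).
\]
We have $1/k=(m+y)(1+\tau\eta)/(\tau+\eta)$, and
\[
(m+y)(1+\tau\eta)-(1+y\tau)(\tau+\eta)=(m-\tau)(1+\tau\eta)+(y-\eta)(1-\tau^2)\ge0.
\]
So $D-kV/2$ is nonincreasing on $[0,\zeta]$. It vanishes at $m=\zeta$, and is therefore nonnegative on $[0,\zeta]$. This proves $\Gamma_\zeta(0)\ge k$.

In the other direction, $\ell(\zeta)-\ell(m)\le\zeta-m$ gives $\rho(\zeta,m,0)\le(1+e^{-2m})/(\zeta-m)$ for $0\le m<\zeta$. Taking $m=\sqrt\zeta$ shows that $\Gamma_\zeta(0)/k\to1$ as $\zeta\to\infty$.

\emph{Proof of} (iv). We may assume $T>0$. By Lemma~\ref{lem:elem}(c), translating a minimizer in \eqref{eq:rho} shows that $\Gamma_\zeta(\theta)$ is nonincreasing in $\zeta$. By \eqref{eq:equiv}, so is $\sigma_\lambda(T)$. Let $S_0$ be its limit as $\zeta\to\infty$. By (ii), $S_0\ge\max(2-T,0)$.

For fixed $y,\theta>0$, formula \eqref{eq:int} gives
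\[
\lim_{\zeta\to\infty}\rho(\zeta,\zeta-y,\theta y)
=\frac{\int_0^1\sinh(2\theta ys)\,e^{-2(1-s)y}\,ds}{\int_0^1\sinh(2\theta ys)\,ds}.
\]
As $y\to\infty$, the two integrals are asymptotic to $e^{2\theta y}/(4(1+\theta)y)$ and $e^{2\theta y}/(4\theta y)$. Hence $\lim_{\zeta\to\infty}\Gamma_\zeta(\theta)\le\theta/(1+\theta)$. If $S_0>0$, then \eqref{eq:equiv} gives $S_0\le2\Gamma_\zeta(S_0/T)$ for every $\zeta$. In the limit $S_0\le2S_0/(S_0+T)$, that is, $S_0\le2-T$. So $S_0=\max(2-T,0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
With $S=\alpha+\beta$ and $T=|\alpha-\beta|$, the three displayed conditions say that $0\le S\le2-|2\lambda-1|T$. They imply \eqref{eq:range} by Theorem~\ref{thm:shape}(ii), or by $\sigma_{1/2}\equiv2$ if $\lambda=1/2$. By Theorem~\ref{thm:shape}(iv), condition \eqref{eq:range} holds for every $\lambda$ exactly when $0\le S\le\max(2-T,0)$. Since $S+T=2\max(\alpha,\beta)$, this is the stated condition.
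\end{proof}

\subsection{The entropic analog}

Building on the method of \cite{GRST}, Madiman, Melbourne and Roberto showed that the scalar criterion also governs an entropy inequality. Our classification therefore gives its sharp range as well.

\begin{cor}\label{cor:entropy}
Let $\alpha,\beta\in\mathbb R$ and $\lambda\in(0,1)$ satisfy \eqref{eq:range}. Let $X,Y$ be random vectors in $(0,\infty)^d$ with densities, finite second moments and finite entropies, whose joint law is optimal for the quadratic transport cost. Then
\begin{equation}\label{eq:entropy}
H\bigl(M_\alpha^\lambda(X,Y)\bigr)+H\bigl(M_\beta^{1-\lambda}(X,Y)\bigr)\ge H(X)+H(Y).
\end{equation}
If \eqref{eq:range} fails, then \eqref{eq:entropy} fails for some such pair with $d=1$.
\end{cor}

\begin{proof}
Take $r=1/2$, $s=\lambda$ and $t=1-\lambda$ in \cite[Theorem~7.6]{MMR}. With $\Phi=M_\alpha^\lambda$ and $\Psi=M_\beta^{1-\lambda}$, that theorem states that \eqref{eq:entropy} holds for all such $X,Y$ if
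\[
(\partial_1\Phi+k\,\partial_2\Phi)(\partial_1\Psi+k\,\partial_2\Psi)\ge k\qquad\text{on }(0,\infty)^2\text{ for every }k>0,
\]
and that this condition is necessary in dimension one. By \eqref{eq:J} the condition is $J\ge1$, which the proof of Theorem~\ref{thm:main} shows to be equivalent to \eqref{eq:range}.
\end{proof}

\end{document}
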